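# A short proof that Gabor g-frames characterize modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skrettingland proved that a Gabor g-frame with a well-localized generator gives an equivalent norm on every weighted modulation space. We give a short proof from first principles, for all weights satisfying the Gelfand–Raikov–Shilov condition. One commutator estimate with the function $e^{-\varepsilon|z|}$ replaces the Janssen representation and the noncommutative Wiener lemma. The proof needs a weaker hypothesis on the generator and does not use the group structure of the lattice. We also prove the results on dual generators and expansions, and the Poisson summation formula for trace class operators.

## 1. Introduction

### Setting

We use the conventions of [19]. For $z=(x,\omega)\in\mathbb R^{2d}$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$ and $\alpha_z(S)=\pi(z)S\pi(z)^*$. Put
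$$g(t)=2^{d/4}e^{-\pi|t|^2},\qquad g_z=\pi(z)g,\qquad Vf(z)=\langle f,g_z\rangle .$$
An unmarked norm is that of $L^2=L^2(\mathbb R^d)$.

The weight $v\ge1$ on $\mathbb R^{2d}$ is continuous, submultiplicative, and even in $x$ and in $\omega$. It satisfies the GRS condition $v(nz)^{1/n}\to1$. A positive continuous weight $m$ is *$v$-moderate* if $m(z+w)\le C_m\,m(z)v(w)$.

Let $M^1_v$ be the Banach space of $f\in L^2$ with $Vf\in L^1_v$, and let $M^\infty_{1/v}$ be its antidual. The modulation space $M^p_m$ consists of the $\psi\in M^\infty_{1/v}$ for which $\|\psi\|_{M^p_m}=\|mV\psi\|_{L^p}$ is finite.

Let $\Lambda\subset\mathbb R^{2d}$ be a lattice or, more generally, a set with boundedly many points in each unit cube. For a bounded operator $S$ on $L^2$ write $S_\lambda=\alpha_\lambda(S)$. The operator $S$ *generates a Gabor g-frame* if there are $0<A\le B$ with
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}\|S_\lambda f\|^2\le B\|f\|^2\qquad(f\in L^2).\tag{F}$$
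Our localization hypothesis is
$$h\in L^1_v(\mathbb R^{2d}),\qquad\text{where } h(z)=\|Sg_z\|.\tag{H}$$
Since $\|S_\lambda g_z\|=h(z-\lambda)$, every $\xi\in L^2$ satisfies
$$|V(S_\lambda^*\xi)(z)|\le h(z-\lambda)\|\xi\|,\qquad \|S_\lambda^*\xi\|_{M^1_v}\le v(\lambda)\|h\|_{L^1_v}\|\xi\|.\tag{1}$$
So for $\psi\in M^\infty_{1/v}$ the rule $\langle S_\lambda\psi,\xi\rangle=\langle\psi,S_\lambda^*\xi\rangle$ defines $S_\lambda\psi\in L^2$. This is the extension used in [19].

**Theorem A.** *Assume (F) and (H). There is $C=C(S,\Lambda,v)$ such that, for all $1\le p\le\infty$, all $v$-moderate $m$ and all $\psi\in M^\infty_{1/v}$,*
$$\frac{1}{C\,C_m}\|\psi\|_{M^p_m}\le\Big\|\big(m(\lambda)\|S_\lambda\psi\|\big)_{\lambda\in\Lambda}\Big\|_{\ell^p}\le C\,C_m\|\psi\|_{M^p_m}.$$
*Infinite values are allowed. In particular, $\psi\in M^p_m$ if and only if the middle term is finite.*

The constants are uniform in $p$ and depend on $m$ only through $C_m$. Some such dependence is unavoidable, because $m$ can be enlarged on a tiny neighbourhood of one point of $\Lambda$.

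Skrettingland's theorem [19, Cor. 7.7] is the case where $\Lambda$ is a lattice and $S\in\mathcal B_{v\otimes v}$, the class of operators with integral kernel in $M^1_{v\otimes v}(\mathbb R^{2d})$. Section 2 checks that this class satisfies (H). The other result highlighted in [19], the Poisson summation formula for trace class operators, is Theorem B in Section 6.

### Earlier proofs

For ordinary Gabor frames, Theorem A is due to Feichtinger and Gröchenig [7] for rational lattices. For general lattices it follows from Gröchenig and Leinert's Wiener lemma for twisted convolution [12], which they proved using symmetric group algebras. See [1] for another proof of that lemma. Localization operators were treated by Dörfler, Feichtinger and Gröchenig [4, 5], by reduction to multi-window Gabor frames.

The proof in [19] has four stages:

1. Decompose $S$ into rank-one operators by a projective tensor product theorem.
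2. Prove a Janssen representation of the frame operator, using the Weyl calculus and Wiener amalgam estimates.
3. Invert the frame operator by citing [12].
4. Conclude with the analysis and synthesis bounds for Gabor systems and a weak\* density argument.

Later work treats coorbit spaces of operators with polynomial weights [6], and polynomially localized irregular Gabor g-frames [16]. The latter uses inverse-closed algebras of operator-valued matrices. One could also invert the frame operator with the weighted Wiener property of Sjöstrand's class [11], which rests on Gabor frame theory and Baskakov's theorem [2]. Every route to the full theorem that I know imports a spectral invariance theorem at the decisive step.

### What is new

The contribution is the proof in Sections 2–4. It imports no spectral invariance theorem and no result on Gabor frames. Beyond the inversion formula for $V$, it uses only standard integral inequalities, dominated convergence and a geometric series.

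The decisive step is Lemma 1, which is proved in full. Its statement is a form of the Wiener property in [11]. The plan of commuting with a slowly varying cutoff and iterating a convolution inequality is Sjöstrand's [18]; see also [13, 17]. Slowly varying exponential weights go back to Combes and Thomas [3], and were used for matrices by Jaffard [14].

The simplification here is to use all translates of $e^{-\varepsilon|z|}$ as the cutoffs. If $k$ is the original majorant, the commutator then has majorant $(1-e^{-\varepsilon|z|})k(z)$. This tends to zero in $L^1_v$ by dominated convergence, so general GRS weights require no extra work. I have not seen the argument in this form elsewhere.

## 2. Preliminaries

We use two textbook facts [10, Chs. 1 and 3]. The first is the Gaussian integral
$$|\langle g_w,g_z\rangle|=\gamma(z-w),\qquad \gamma(z)=e^{-\pi|z|^2/2}.$$
The second is that $V:L^2(\mathbb R^d)\to L^2(\mathbb R^{2d})$ is an isometry. Thus, for $f\in L^2$,
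$$f=\int Vf(w)\,g_w\,dw\quad\text{weakly},\qquad\text{and hence}\qquad |Vf|\le\gamma*|Vf|.\tag{2}$$
We have $\|g_w\|_{M^1_v}\le v(w)\|\gamma\|_{L^1_v}$. So for $f\in M^1_v$ the integral in (2) converges absolutely in $M^1_v$, and
$$\langle\psi,f\rangle=\int V\psi\,\overline{Vf}\qquad(\psi\in M^\infty_{1/v},\ f\in M^1_v).\tag{3}$$

Submultiplicativity gives $\|a*b\|_{L^1_v}\le\|a\|_{L^1_v}\|b\|_{L^1_v}$. The GRS condition is used only through the bound
$$v(z)\le C_\varepsilon e^{\varepsilon|z|}\qquad\text{for every }\varepsilon>0.\tag{4}$$
To see (4), write $z=u+\sum_j n_je_j$ with $u\in[0,1)^{2d}$ and $n_j\in\mathbb Z$. Then $v(z)\le v(u)\prod_jv(n_je_j)$, and the GRS condition applies to each $\pm e_j$. In particular, $e^{-\varepsilon|\cdot|}\in L^1_v$ for every $\varepsilon>0$.

Finally, let $S\in\mathcal B_{v\otimes v}$ have integral kernel $k_S$. The number $\langle Sg_w,g_z\rangle$ is the inner product of $k_S$ with $g_z(s)\overline{g_w(t)}$, and $\overline{g_{(x,\omega)}}=g_{(x,-\omega)}$. The definition of the norm therefore reads
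$$\|S\|_{\mathcal B_{v\otimes v}}=\iint|\langle Sg_w,g_z\rangle|\,v(z)v(w)\,dz\,dw.\tag{5}$$
By (2), $h(w)\le\int|\langle Sg_w,g_z\rangle|\,dz$. Hence $\|h\|_{L^1_v}\le\|S\|_{\mathcal B_{v\otimes v}}$, and (H) holds.

## 3. The key lemma

**Lemma 1.** *Let $T$ be self-adjoint on $L^2$ with $AI\le T\le BI$, where $A>0$. Suppose that $|\langle Tg_w,g_z\rangle|\le k_0(z-w)$ for some $k_0\in L^1_v$. Then there is $0\le\Theta\in L^1_v$ such that*
$$|Vf|\le\Theta*|V(Tf)|\qquad\text{for all }f\in L^2.$$

*Proof.* Put $\delta=A/(2B)$ and $K=V(I-T/B)V^*$. The operator $K$ has norm at most $1-2\delta$ on $L^2(\mathbb R^{2d})$. Its integral kernel $K(u,w)=\langle(I-T/B)g_w,g_u\rangle$ is bounded in modulus by $k(u-w)$, where $k=\gamma+k_0/B\in L^1_v$. Set
$$E(y)=e^{-\varepsilon|y|},\qquad \mu=\delta^{-1}(1-E)\,k .$$
By dominated convergence we can fix $\varepsilon>0$ so small that $\|\mu\|_{L^1}\le\|\mu\|_{L^1_v}<1$. For $F\in L^2(\mathbb R^{2d})$ define the local norms
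$$NF(z)=\|E_zF\|_2,\qquad E_z=E(\cdot-z).$$

*The commutator.* We have
$$\big(E_zKF-K(E_zF)\big)(u)=\int K(u,u-y)\,\big(E_z(u)-E_z(u-y)\big)\,F(u-y)\,dy .$$
The smaller of $E_z(u)$ and $E_z(u-y)$ is at least $E(y)$ times the larger. Since $E_z(u)=E_{z-y}(u-y)$, it follows that
$$|E_z(u)-E_z(u-y)|\le(1-E(y))\,\big(E_z(u-y)+E_{z-y}(u-y)\big).$$
Minkowski's inequality in the variable $u$ now gives
$$\|E_zKF-K(E_zF)\|_2\le\delta\int\mu(y)\big(NF(z)+NF(z-y)\big)\,dy .$$
Also $\|K(E_zF)\|_2\le(1-2\delta)NF(z)$. Adding these bounds,
$$N(KF)\le(1-\delta)\,NF+\delta\,\mu*NF.\tag{6}$$

*Iteration.* Take $F=Vf$ and $G=V(Tf)$, so that $F=KF+G/B$. By (6) and the triangle inequality,
$$NF\le\mu*NF+\tfrac2A\,NG .$$
Substitute this inequality into itself repeatedly. Since $\mu^{*n}*NF\le\|\mu\|_{L^1}^n\|F\|_2\to0$, we obtain
$$NF\le\tfrac2A\sum_{n\ge0}\mu^{*n}*NG,\tag{7}$$
where convolution with $\mu^{*0}$ is the identity.

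*Pointwise values.* Let $\kappa=\|\gamma/E\|_2<\infty$. From $|F|\le\gamma*|F|$ and Cauchy–Schwarz, $|F|\le\kappa\,NF$. From $|G|\le\gamma*|G|$, Minkowski's inequality and $E(u-z)\le E(z-w)/E(u-w)$,
$$NG(z)\le\int|G(w)|\,\|E_z\,\gamma(\cdot-w)\|_2\,dw\le\kappa\,(E*|G|)(z).$$
Inserting both bounds in (7) proves the required inequality with
$$\Theta=\frac{2\kappa^2}{A}\sum_{n\ge0}\mu^{*n}*E .$$
This function lies in $L^1_v$, because $E\in L^1_v$ and $\|\mu\|_{L^1_v}<1$. ∎

## 4. Proof of Theorem A

Call $a\ge0$ an *envelope* if $a\in L^1_v$ and $a\le a*\gamma$ everywhere.

**Lemma 2.** *If $a$ is an envelope, then*

*(i) $\sup_z\sum_\lambda(av)(z-\lambda)<\infty$;*

*(ii) $\sum_\lambda a(z-\lambda)a(w-\lambda)\le k_0(z-w)$ for some $k_0\in L^1_v$.*

*Proof.* The assumption on $\Lambda$ gives $\sup_z\sum_\lambda e^{-|z-\lambda|}<\infty$. Part (i) follows, since $av\le(av)*(\gamma v)$ and $\gamma v\le Ce^{-|\cdot|}$ by (4).

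For (ii), note that $\gamma(s)\gamma(t)\le Ce^{-|s|}e^{-|s-t|}$. Hence $\sum_\lambda\gamma(s-\lambda)\gamma(t-\lambda)\le C'e^{-|s-t|}$. Using $a\le a*\gamma$ in both factors, we may take $k_0=C'\,a*\check a*e^{-|\cdot|}$, where $\check a(z)=a(-z)$. ∎

**Step 1: the dual frame has an envelope.** Apply $S$ to the inversion formula (2) for $f=g_z$. This gives $h\le h*\gamma$, so $h$ is an envelope.

By (F), the series $T=\sum_\lambda S_\lambda^*S_\lambda$ converges strongly and $AI\le T\le BI$. Moreover,
$$|\langle Tg_w,g_z\rangle|\le\sum_\lambda h(z-\lambda)h(w-\lambda).$$
By Lemma 2(ii), Lemma 1 applies to $T$. Put
$$H=\Theta*h,\qquad \tilde S_\lambda=S_\lambda T^{-1}.$$
Then $H$ is again an envelope. Lemma 1 with $f=T^{-1}S_\lambda^*\xi$, together with (1), gives $|\langle\xi,\tilde S_\lambda g_z\rangle|\le H(z-\lambda)\|\xi\|$ for every $\xi\in L^2$. That is,
$$\|\tilde S_\lambda g_z\|\le H(z-\lambda).\tag{8}$$

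**Step 2: two pointwise inequalities.** In $L^2$ we have
$$g_z=TT^{-1}g_z=\sum_\lambda S_\lambda^*\tilde S_\lambda g_z .$$
By (1) and (8), the $\lambda$-th term has $M^1_v$ norm at most $\|h\|_{L^1_v}\,v(z)\,(Hv)(z-\lambda)$. By Lemma 2(i), the series converges absolutely in $M^1_v$. Applying $\psi\in M^\infty_{1/v}$ gives
$$V\psi(z)=\sum_\lambda\langle S_\lambda\psi,\tilde S_\lambda g_z\rangle.\tag{9}$$
We conclude that
$$|V\psi(z)|\le\sum_\lambda H(z-\lambda)\|S_\lambda\psi\|,\qquad\quad \|S_\lambda\psi\|\le\int h(z-\lambda)|V\psi(z)|\,dz.\tag{10}$$
The first inequality comes from (8) and (9). The second comes from (1) and (3) with $f=S_\lambda^*\xi$.

**Step 3: Schur's test.** Both $m(z)/m(\lambda)$ and its reciprocal are at most $C_mv(z-\lambda)$. Put $U(z)=m(z)|V\psi(z)|$ and $c_\lambda=m(\lambda)\|S_\lambda\psi\|$. Then (10) yields
$$U(z)\le C_m\sum_\lambda(Hv)(z-\lambda)\,c_\lambda,\qquad c_\lambda\le C_m\int(hv)(z-\lambda)\,U(z)\,dz .$$
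The kernels $(Hv)(z-\lambda)$ and $(hv)(z-\lambda)$ have bounded integrals in $z$. By Lemma 2(i) they also have bounded sums in $\lambda$. If $C$ is a common bound, Schur's test gives
$$\|U\|_{L^p}\le CC_m\|c\|_{\ell^p},\qquad \|c\|_{\ell^p}\le CC_m\|U\|_{L^p}\qquad(1\le p\le\infty).$$
This proves Theorem A. ∎

## 5. Dual generators and expansions

The same estimates give the two companion results [19, Prop. 7.5 and Cor. 7.6].

**Corollary.** *Assume (F) and (H).*

*(a) If $\Lambda$ is a lattice, then $\tilde S_\lambda=\alpha_\lambda(ST^{-1})$, and $ST^{-1}$ satisfies (H). If moreover $S\in\mathcal B_{v\otimes v}$, then $ST^{-1}\in\mathcal B_{v\otimes v}$.*

*(b) Every $\psi\in M^\infty_{1/v}$ has the weak\* convergent expansions*
$$\psi=\sum_\lambda\tilde S_\lambda^*S_\lambda\psi=\sum_\lambda S_\lambda^*\tilde S_\lambda\psi .$$
*If $\psi\in M^p_m$ with $p<\infty$, they converge unconditionally in $M^p_m$.*

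In (b), $\tilde S_\lambda\psi$ is defined by duality in the same way as $S_\lambda\psi$, using (8).

*Proof.* (a) For a lattice, $T$ commutes with each $\pi(\lambda)$, which gives the formula. Condition (H) for $ST^{-1}$ is (8) with $\lambda=0$. Lemma 1 gives $\|T^{-1}f\|_{M^1_v}\le\|\Theta\|_{L^1_v}\|f\|_{M^1_v}$. So by (5),
$$\|ST^{-1}\|_{\mathcal B_{v\otimes v}}=\int\|T^{-1}S^*g_z\|_{M^1_v}\,v(z)\,dz\le\|\Theta\|_{L^1_v}\|S\|_{\mathcal B_{v\otimes v}}.$$

(b) Let finite sets $J_n$ increase to $\Lambda$, and put $r_n=\psi-\sum_{\lambda\in J_n}\tilde S_\lambda^*S_\lambda\psi$. By (8) and (9),
$$|Vr_n(z)|\le\sum_{\lambda\notin J_n}H(z-\lambda)\|S_\lambda\psi\| .$$
If $\psi\in M^p_m$ and $p<\infty$, Step 3 shows that $\|r_n\|_{M^p_m}\to0$.

For general $\psi$ we have $|V\psi|\le C_\psi v$. Step 3 with $p=\infty$ and $m=1/v$ bounds the full sum over $\Lambda$ by a constant times $v(z)$. Its tails therefore tend to zero pointwise. By (3) and dominated convergence, $r_n\to0$ weak\*.

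For the second expansion, start Step 2 from $g_z=T^{-1}Tg_z$. This interchanges the roles of $(S_\lambda,h)$ and $(\tilde S_\lambda,H)$. ∎

**Remark.** Hypothesis (H) is easy to check. Write $\xi\otimes\eta$ for the operator $f\mapsto\langle f,\eta\rangle\xi$.

- If $S=\sum_n\xi_n\otimes\varphi_n$ with $\|\xi_n\|\le1$ and $\sum_n\|\varphi_n\|_{M^1_v}<\infty$, then $h\le\sum_n|V\varphi_n|$. This covers multi-window Gabor frames and [19, Remark 7.8].
- If $S=\int b(u)\,\alpha_u(\varphi\otimes\varphi)\,du$ is a localization operator, then $h\le\|\varphi\|\,(|b|*|V\varphi|)$. So $\varphi\in M^1_v$ and $b\in L^1_v$ suffice, as in [5]. By comparison, [19, Prop. 7.14] assumes $b\in L^1_{v^2}$ to place $S$ in $\mathcal B_{v\otimes v}$.

## 6. Poisson summation for trace class operators

This section is not needed for Theorem A. It proves [19, Thm. 6.10], which extends a result of Feichtinger and Kozek [8]. The method is the classical one for the fundamental identity of Gabor analysis [9, 15]. Applying it only to Gaussians avoids the Weyl calculus and the operator convolution estimates used in [19].

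Let $\Lambda$ be a lattice of covolume $|\Lambda|$, and let $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-\omega'\cdot x$. The adjoint lattice is $\Lambda^\circ=\{\nu:\sigma(\lambda,\nu)\in\mathbb Z\text{ for all }\lambda\in\Lambda\}$. Write $\mathcal B=\mathcal B_{1\otimes1}$. A bounded operator $X$ acts on $Q\in\mathcal B$ by $\operatorname{tr}(XQ^*)$, and so defines an element of the antidual $\mathcal B'$.

**Theorem B.** *For every trace class operator $R$,*
$$\sum_{\lambda\in\Lambda}\alpha_\lambda(R)=\frac1{|\Lambda|}\sum_{\nu\in\Lambda^\circ}\operatorname{tr}(\pi(\nu)^*R)\,\pi(\nu),$$
*with weak\* convergence of both series in $\mathcal B'$.*

In the notation of [19], $\operatorname{tr}(\pi(\nu)^*R)=\mathcal F_W(R)(\nu)e^{-\pi i\nu_x\cdot\nu_\omega}$.

*Proof.* For $Q\in\mathcal B$, the function $q(z,w)=\langle Qg_w,g_z\rangle$ is integrable by (5). By (2), $Q=\iint q(z,w)\,g_z\otimes g_w\,dz\,dw$, and this integral converges in the trace norm $\|\cdot\|_{\mathcal T}$. Hence
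$$\operatorname{tr}(XQ^*)=\iint\overline{q(z,w)}\,\langle Xg_w,g_z\rangle\,dz\,dw .$$
By Fubini's theorem it suffices to prove
$$\sum_\lambda\langle\alpha_\lambda(R)g_w,g_z\rangle=\frac1{|\Lambda|}\sum_\nu\operatorname{tr}(\pi(\nu)^*R)\,\langle\pi(\nu)g_w,g_z\rangle,\tag{11}$$
with both sums of absolute values bounded by $C\|R\|_{\mathcal T}$, uniformly in $z$ and $w$.

*The bounds.* The terms of the sum on the right have modulus at most $\|R\|_{\mathcal T}\,\gamma(\nu+w-z)$, which gives the bound there. On the left, the singular value decomposition reduces us to $R=\xi\otimes\eta$. The terms then have modulus $|V\xi(z-\lambda)|\,|V\eta(w-\lambda)|$. By (2), $|V\xi|^2\le\|\gamma\|_{L^1}\,(\gamma*|V\xi|^2)$, so $\sum_\lambda|V\xi(z-\lambda)|^2\le C\|\xi\|^2$. The same holds for $\eta$, and Cauchy–Schwarz gives the bound.

*The identity.* Both sides of (11) are now continuous in $R$. The operators $g_s\otimes g_t$ span a dense subspace of the trace class, so we may assume $R=g_s\otimes g_t$. Then $\Phi(u)=\langle\alpha_u(R)g_w,g_z\rangle$ is a complex Gaussian, hence a Schwartz function.

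Moyal's identity [10, Thm. 3.2.1] says that $\int\alpha_u(X)\,du=\operatorname{tr}(X)I$ weakly, for every rank-one $X$. Take $X=\pi(\nu)^*R$. The commutation relation for time-frequency shifts gives $\alpha_u(R)=e^{2\pi i\sigma(u,\nu)}\pi(\nu)\alpha_u(X)$. Therefore
$$\int\Phi(u)e^{-2\pi i\sigma(u,\nu)}\,du=\operatorname{tr}(\pi(\nu)^*R)\,\langle\pi(\nu)g_w,g_z\rangle .$$
So (11) is the classical Poisson summation formula for $\Phi$. ∎

For Hilbert–Schmidt $S$, the case $R=S^*S$ is the Janssen representation of the frame operator.

The Wexler–Raz conditions also follow. We have $\langle\pi(\nu)g_z,g_z\rangle=e^{2\pi i\sigma(\nu,z)}\langle g_\nu,g\rangle$ and $\langle g_\nu,g\rangle\ne0$. So for $w=z$ the right side of (11) is an absolutely convergent Fourier series in $z$. By uniqueness of its coefficients, $\sum_\lambda\alpha_\lambda(R)=I$ forces $\operatorname{tr}(\pi(\nu)^*R)=|\Lambda|\delta_{\nu,0}$ for all $\nu\in\Lambda^\circ$. The converse is immediate from Theorem B.

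## References

1. R. Balan, The noncommutative Wiener lemma, linear independence, and spectral properties of the algebra of time-frequency shift operators, *Trans. Amer. Math. Soc.* 360 (2008).
2. A. G. Baskakov, Wiener's theorem and the asymptotic estimates of the elements of inverse matrices, *Funct. Anal. Appl.* 24 (1990).
3. J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).
4. M. Dörfler, H. G. Feichtinger and K. Gröchenig, Time-frequency partitions for the Gelfand triple $(S_0,L^2,S_0')$, *Math. Scand.* 98 (2006).
5. M. Dörfler and K. Gröchenig, Time-frequency partitions and characterizations of modulation spaces with localization operators, *J. Funct. Anal.* 260 (2011).
6. M. Dörfler, F. Luef, H. McNulty and E. Skrettingland, Time-frequency analysis and coorbit spaces of operators, arXiv:2210.04844.
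7. H. G. Feichtinger and K. Gröchenig, Gabor frames and time-frequency analysis of distributions, *J. Funct. Anal.* 146 (1997).
8. H. G. Feichtinger and W. Kozek, Quantization of TF lattice-invariant operators on elementary LCA groups, in *Gabor Analysis and Algorithms*, Birkhäuser, 1998.
9. H. G. Feichtinger and F. Luef, Wiener amalgam spaces for the fundamental identity of Gabor analysis, arXiv:math/0503364.
10. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
11. K. Gröchenig, Time-frequency analysis of Sjöstrand's class, *Rev. Mat. Iberoam.* 22 (2006); arXiv:math/0409280.
12. K. Gröchenig and M. Leinert, Wiener's lemma for twisted convolution and Gabor frames, *J. Amer. Math. Soc.* 17 (2004).
13. K. Gröchenig, C. Pfeuffer and J. Toft, Spectral invariance of quasi-Banach algebras of matrices and pseudodifferential operators, arXiv:2211.13934.
14. S. Jaffard, Propriétés des matrices « bien localisées » près de leur diagonale et quelques applications, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990).
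15. A. J. E. M. Janssen, Duality and biorthogonality for Weyl–Heisenberg frames, *J. Fourier Anal. Appl.* 1 (1995).
16. L. Köhldorfer and P. Balazs, Localization of operator-valued frames, arXiv:2503.24170.
17. C. E. Shin and Q. Sun, Stability of localized operators, arXiv:0811.1612.
18. J. Sjöstrand, Wiener type algebras of pseudodifferential operators, *Séminaire Équations aux Dérivées Partielles 1994–1995*, École Polytechnique.
19. E. Skrettingland, On Gabor g-frames and Fourier series of operators, arXiv:1906.09662.
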